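\documentclass{amsproc}

\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Centralizers of Partially Bounded Transformations]{A short proof that partially bounded transformations have trivial centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gaebler, Kastner, Silva, Xu and Zhou that a partially bounded rank-one transformation commutes only with its powers. We compare the heights of a point and of its image in the columns of the construction, and use the Borel--Cantelli lemma to show that their difference is eventually constant. The bound on the differences of the spacers is never used, so it can be removed from the theorem. We also give a short proof of their criterion for isomorphism with the inverse.
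\end{abstract}

\maketitle

\section{Introduction}

An ergodic transformation always commutes with its powers, and it is an old problem to decide when it commutes with nothing else. In finite measure, Ornstein \cite{Or72} found mixing rank-one transformations with this property, and del Junco \cite{dJ78} established it for Chac\'on's transformation by a coding argument. King \cite{Ki86} identified the centralizer of a finite measure-preserving rank-one transformation with the weak closure of its powers. Gao and Hill \cite{GaHi16} determined which of their bounded rank-one transformations have trivial centralizer.

In infinite measure, rank-one examples have mostly been studied through their joinings. Ryzhikov and Thouvenot \cite{RyTh15} treated the transformations of zero type. Janvresse, Roy and de la Rue \cite{JRR18} treated the infinite Chac\'on transformation, for which Danilenko \cite{Da18} gave a second proof. Ryzhikov \cite{Ry19} treated transformations whose weak limits of powers are polynomials, including some with bounded cuts and spacers of very different sizes. Gaebler, Kastner, Silva, Xu and Zhou \cite{GKSXZ} took a symbolic approach, following del Junco and Gao--Hill. They proved that the centralizer is trivial for every \emph{partially bounded} transformation: one with bounded cuts, bounded differences between the spacers of each stage, and spacers at least as long as the column. Their proof sorts the occurrences of a word into good and bad ones, shows by case analyses at two scales how goodness propagates, and excludes bad occurrences with the Hopf ratio ergodic theorem.

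In this paper we prove their theorem directly from the columns. Let \(S\) commute with \(T\), and let \(t_n(x)\) be the height of \(Sx\) in the \(n\)-th column minus the height of \(x\). Because the spacers are long, \(t_n\) does not change while an orbit climbs that column. Because the cuts are bounded, a typical climb of the \((n+1)\)-st column allows us to evaluate \(t_{n+1}\) both near the bottom and near the top. This gives \(t_{n+1}(x)=t_n(x)\) for large \(n\), and so \(Sx\) lies on the orbit of \(x\). The proof needs no symbolic model, no approximation of sets by levels, and no ergodic theorem. It also does not need the bound on the differences of the spacers. This settles the question, raised in \cite[Remark~3.5]{GKSXZ}, of whether the other two conditions allow a nontrivial centralizer.

Keeping track of the offset between \(x\) and \(Sx\) is not a new idea. It underlies the coding arguments of \cite{dJ78,GaHi16,GKSXZ}, and the partition of the square of a column according to the difference of heights is used in \cite{RyTh15,Ry19}. Our blocks are the classes of the finite equivalence relations familiar from the \((C,F)\)-construction; see \cite{Da19}. The simplification comes from bounding the offset at the two ends of a block and from the counting in Lemma~\ref{lemMeet}. Together these replace the whole study of good and bad occurrences.

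Section~\ref{S:rank1} sets up the notation, and Section~\ref{S:ex} gives examples. Section~\ref{S:prelim} contains two lemmas, one for each hypothesis that we use. The main result is Theorem~\ref{thmMain}. In Section~\ref{S:isoinv}, which is not needed for the main result, we reprove the criterion of \cite{GKSXZ} for isomorphism with the inverse.

\section{Rank-One Systems and Blocks}\label{S:rank1}

\subsection{Rank-One Transformations}

Fix integers \(r_n\geq 2\) and \(s_n(i)\geq 0\), for \(n\geq0\) and \(0\leq i<r_n\). Throughout, \(s_n(r_n-1)=0\). The column \(C_n\) is a list of \(h_n\) disjoint intervals of equal length, called \emph{levels}, and \(T\) translates each level but the top one onto the next. We write \(B_n\) for the bottom level, and use \(C_n\) also for the union of the levels. The column \(C_0\) has the single level \([0,1)\). To form \(C_{n+1}\), cut each level of \(C_n\) into \(r_n\) equal \emph{pieces}, which divides \(C_n\) into \(r_n\) subcolumns. Then put \(s_n(i)\) new intervals, the \emph{spacers}, on the \(i\)-th subcolumn, and stack each subcolumn with its spacers below its right-hand neighbor.

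Let \(X=\bigcup_n C_n\), with Lebesgue measure \(\mu\). We discard the countably many endpoints of levels. Then \(T\) is a measure-preserving bijection of \(X\), and it is ergodic (see, e.g., \cite{Si08}). Its \emph{centralizer} is the group of invertible measure-preserving transformations that commute with it a.e.

\subsection{Heights and Blocks}

The \emph{height} of \(x\in C_n\) is the integer \(\ell_n(x)\in[0,h_n)\) with \(x\in T^{\ell_n(x)}B_n\). Thus
\begin{equation}\label{E:climb}
	\ell_n(T^jx)=\ell_n(x)+j\qquad\text{whenever } 0\leq \ell_n(x)+j<h_n.
\end{equation}
The \emph{\(n\)-block} of \(x\in C_n\) is the orbit segment
\[ [x]_n=\{T^jx: 0\leq \ell_n(x)+j<h_n\},\]
which runs from the bottom of \(C_n\) to the top. The \(n\)-blocks partition \(C_n\). An \((n+1)\)-block consists of \(r_n\) \(n\)-blocks, one in each subcolumn, and of points in the spacers between them. The first of these \(n\)-blocks occupies the lowest \(h_n\) heights of \(C_{n+1}\), and the last occupies the highest \(h_n\) heights.

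\begin{defn}[\cite{GKSXZ}]\label{defParBou}
A rank-one transformation is \emph{partially bounded} if it has a construction as above for which there are \(N\), \(\mathfrak R\) and \(\mathfrak S\) such that, whenever \(n\geq N\) and \(0\leq i,j\leq r_n-2\),
\begin{enumerate}
	\item \(r_n<\mathfrak R\);
	\item \(|s_n(i)-s_n(j)|<\mathfrak S\);
	\item \(s_n(i)\geq h_n\).
\end{enumerate}
\end{defn}

In \cite{GKSXZ}, Condition (3) is stated with the length of the \(n\)-th rank-one word, which equals \(h_n\).

\section{Examples}\label{S:ex}

The Hajian--Kakutani and infinite Chac\'on transformations are partially bounded; see \cite[Section~3]{GKSXZ}. The parameters \(r_n=3\), \(s_n=(h_n,2h_n,0)\) satisfy (1) and (3) but not (2), and Theorem~\ref{thmMain} applies to them as well.

As noted in \cite[Remark~3.5]{GKSXZ}, neither (1) nor (3) can simply be omitted. The dyadic odometer fails only (3). The parameters \(r_n=n+2\), \(s_n=(h_n,\dots,h_n,0)\) fail only (1). Both transformations are rigid, and so have uncountable centralizer \cite[Proposition~3.4]{GKSXZ}.

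\section{Preliminaries}\label{S:prelim}

From now on, \(T\) satisfies Conditions (1) and (3) for \(n\geq N\). The first lemma uses only (3). It says that different \(n\)-blocks of an orbit are far apart.

\begin{lem}\label{lemSep}
Let \(n\geq N\). If \(y\) and \(T^jy\) lie in \(C_n\) and \(|j|\leq h_n\), then \(T^jy\in[y]_n\), and so
\[\ell_n(T^jy)=\ell_n(y)+j.\]
\end{lem}

\begin{proof}
By symmetry we may take \(j\geq0\). Let \(z\) be the top point of \([y]_n\). It is enough to show that \(Tz,\dots,T^{h_n}z\notin C_n\). The top levels of the columns decrease to the empty set, so there is a last \(m\geq n\) for which \(z\) is in the top level of \(C_m\). Then \(z\) is at the top of a subcolumn of \(C_m\) other than the final one. By (3), the points \(Tz,\dots,T^{h_m}z\) lie in spacers, outside \(C_m\). Since \(C_n\subset C_m\) and \(h_n\leq h_m\), we are done.
\end{proof}

The second lemma uses only (1).

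\begin{lem}\label{lemMeet}
Let \(G\subset C_N\) be measurable. For a.e.\ \(x\in G\) and all sufficiently large \(n\), depending on \(x\), every \(n\)-block contained in \([x]_{n+1}\) meets \(G\).
\end{lem}

\begin{proof}
For \(n\geq N\), let \(G_n=\{y\in C_N:[y]_n\text{ meets }G\}\). These measurable sets increase with \(n\), so
\[\sum_{n\geq N}\mu(G_{n+1}\setminus G_n)\leq\mu(C_N)<\infty.\]
Let \(\sigma_n:C_n\to C_n\) permute the \(r_n\) pieces of each level cyclically, by translations. This map preserves \(\mu\), and it preserves \(C_N\), which is a union of levels of \(C_n\). The points \(\sigma_n^ix\), \(0\leq i<r_n\), lie one in each \(n\)-block of \([x]_{n+1}\).

Let \(E_n\) be the set of \(x\in G\) for which one of these \(n\)-blocks misses \(G\). If \(x\in E_n\), then some \(\sigma_n^ix\) is not in \(G_n\). It is in \(G_{n+1}\), because its \((n+1)\)-block contains \(x\). Hence \(E_n\subset\bigcup_{0\leq i<r_n}\sigma_n^{-i}(G_{n+1}\setminus G_n)\), and
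\[\mu(E_n)\leq\mathfrak R\,\mu(G_{n+1}\setminus G_n).\]
By the Borel--Cantelli lemma, a.e.\ \(x\) lies in only finitely many \(E_n\).
\end{proof}

\section{Proof of the Main Theorem}\label{S:mainthm}

The following contains \cite[Theorem~5.1]{GKSXZ}.

\begin{thm}\label{thmMain}
Let \(T\) be a rank-one transformation satisfying Conditions \textup{(1)} and \textup{(3)} of Definition~\ref{defParBou}. If \(S:X\to X\) is measurable and \(ST=TS\) a.e., then \(S=T^k\) a.e.\ for some \(k\in\Z\). In particular, every partially bounded transformation has trivial centralizer.
\end{thm}

\begin{proof}
Let \(X_0\) be a \(T\)-invariant conull set on which \(ST^j=T^jS\) for all \(j\in\Z\). The columns increase to \(X\), so after increasing \(N\) we may assume that
\[G=X_0\cap C_N\cap S^{-1}C_N\]
has positive measure. For \(x\in G\) and \(n\geq N\), put
\[t_n(x)=\ell_n(Sx)-\ell_n(x).\]

\emph{Step 1: \(t_n\) is constant on \(G\cap[x]_n\).} Suppose that \(T^jx\in G\cap[x]_n\). Then \(|j|<h_n\), and both \(Sx\) and \(T^jSx=ST^jx\) lie in \(C_n\). By Lemma~\ref{lemSep}, \(\ell_n(ST^jx)=\ell_n(Sx)+j\). Since also \(\ell_n(T^jx)=\ell_n(x)+j\), we have \(t_n(T^jx)=t_n(x)\).

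\emph{Step 2: for a.e.\ \(x\in G\), the sequence \(t_n(x)\) is eventually constant.} By Lemma~\ref{lemMeet}, for a.e.\ \(x\in G\) and all large \(n\) there are points \(u,v\in G\) in the first and last \(n\)-blocks of \([x]_{n+1}\), respectively (see Figure~\ref{figEnds}). Let \(k=t_{n+1}(x)\). By Step 1,
\begin{align*}
	k&=\ell_{n+1}(Su)-\ell_{n+1}(u)>0-h_n,\\
	k&=\ell_{n+1}(Sv)-\ell_{n+1}(v)<h_{n+1}-(h_{n+1}-h_n).
\end{align*}
Thus \(|k|<h_n\). By \eqref{E:climb}, \(T^kx\) lies in the same level of \(C_{n+1}\) as \(Sx\), and hence in the same level of \(C_n\). Lemma~\ref{lemSep}, applied to \(x\) and \(T^kx\), now gives
\[\ell_n(Sx)=\ell_n(T^kx)=\ell_n(x)+k.\]
That is, \(t_n(x)=t_{n+1}(x)\).

\emph{Step 3: \(S\) is a power of \(T\).} If \(t_n(x)=k\) for all large \(n\), then by \eqref{E:climb} the points \(Sx\) and \(T^kx\) share a level of \(C_n\) for all large \(n\). The lengths of the levels tend to zero, so \(Sx=T^kx\). By Step 2, one of the sets \(\{x\in X_0:Sx=T^kx\}\), \(k\in\Z\), therefore has positive measure. This set is \(T\)-invariant, so it is conull by ergodicity.
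\end{proof}

\begin{figure}
\begin{tikzpicture}
	\draw (0,1.2) -- (10.4,1.2);
	\draw (0,0) -- (10.4,0);
	\draw[fill=black!10!white] (1,0.9) rectangle (10,1.5);
	\draw[fill=black!10!white] (0.4,-0.3) rectangle (9.4,0.3);
	\foreach \a in {1,4.7,8.4}{
		\draw[fill=white!60!red] (\a,1.0) rectangle (\a+1.6,1.4);
		\draw[fill=white!60!red] (\a-0.6,-0.2) rectangle (\a+1.0,0.2);
	}
	\foreach \p/\q in {1.5/u,5.2/x,8.9/v}{
		\draw[dotted] (\p,1.7) node[above] {\(\q\)} -- (\p,-0.5) node[below] {\(S\q\)};
		\fill (\p,1.2) circle (1.5pt);
		\fill (\p,0) circle (1.5pt);
	}
\end{tikzpicture}
\caption{The blocks \([x]_{n+1}\) and \([Sx]_{n+1}\) with their \(n\)-blocks. The points \(u\) and \(v\) keep the offset below \(h_n\).}
\label{figEnds}
\end{figure}

\begin{rmk}
We did not assume that \(S\) is invertible, measure-preserving, or even nonsingular.
\end{rmk}

\section{Partially bounded transformations isomorphic to their inverse}\label{S:isoinv}

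Lemma~\ref{lemSep} also gives a direct proof of \cite[Theorem~6.1]{GKSXZ}, which was obtained there by extending work of Hill \cite{Hi16}. Here we do use Condition (2).

\begin{thm}\label{thmInv}
Let \(T\) be partially bounded, with parameters as in Definition~\ref{defParBou}. Then \(T\) is isomorphic to \(T^{-1}\) if and only if, for all large \(n\),
\begin{equation}\label{E:sym}
	s_n(i)=s_n(r_n-2-i)\qquad\text{for }0\leq i\leq r_n-2.
\end{equation}
\end{thm}

\begin{proof}
For a given \(n\), write \(r=r_n\), and let \(0=d_0<\dots<d_{r-1}=h_{n+1}-h_n\) be the heights in \(C_{n+1}\) at which the subcolumns of \(C_n\) begin. Thus \(d_{i+1}-d_i=h_n+s_n(i)\).

Suppose that \eqref{E:sym} holds for all large \(n\), so that \(d_i+d_{r-1-i}=h_{n+1}-h_n\). Let \(S_n\) map level \(j\) of \(C_n\) onto level \(h_n-1-j\) by the orientation-reversing isometry. It sends piece \(i\) to piece \(r-1-i\), so it sends level \(d_i+j\) of \(C_{n+1}\) onto level
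\[d_{r-1-i}+h_n-1-j=h_{n+1}-1-(d_i+j).\]
Hence \(S_{n+1}\) extends \(S_n\) for all large \(n\). The common extension is a measure-preserving involution \(S\) with \(ST=T^{-1}S\).

Conversely, let \(S\) be an isomorphism with \(ST=T^{-1}S\) a.e. Fix \(\kappa\geq N\) with \(h_\kappa\geq\mathfrak S\), and let \(E=S^{-1}B_\kappa\). By the Lebesgue density theorem, for every large \(n\geq\kappa\) some level \(I\) of \(C_n\) satisfies \(\mu(I\setminus E)<\mu(I)/\mathfrak R\). The pieces of \(I\) are the sets \(T^{d_i}I_0\), where \(I_0\) is the leftmost piece, and \(\mu(I\setminus E)<\mu(I_0)\). So a set of \(x\in I_0\) of positive measure has \(T^{d_i}x\in E\) for every \(i\). Choose such an \(x\) along whose orbit \(ST=T^{-1}S\). Then the points
\[y_i=ST^{d_i}x=T^{-d_i}y_0,\qquad 0\leq i<r,\]
all lie in \(B_\kappa\subset C_n\). By Lemma~\ref{lemSep} they lie in one \((n+1)\)-block, with \(\ell_{n+1}(y_i)=\ell_{n+1}(y_0)-d_i\). These \(r\) heights decrease in steps of at least \(h_n\), so the \(y_i\) lie in different subcolumns of \(C_n\), in reverse order. Therefore \(\ell_n(y_i)=\ell_{n+1}(y_0)-d_i-d_{r-1-i}\), and
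\[\ell_n(y_i)-\ell_n(y_{i+1})=s_n(i)-s_n(r-2-i).\]
By (2), this difference is less than \(h_\kappa\) in absolute value. But the levels of \(C_n\) containing \(y_i\) and \(y_{i+1}\) are both subsets of \(B_\kappa\), and \(B_\kappa\cap T^jB_\kappa=\emptyset\) for \(0<|j|<h_\kappa\). So the difference is zero, which proves \eqref{E:sym}.
\end{proof}

\end{document}
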